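\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Joins}{\operatorname{Join}}
\newcommand{\PA}{\operatorname{PA}}
\newcommand{\Jump}{\operatorname{Jump}}
\newcommand{\graph}{\operatorname{graph}}

\begin{document}

\title{The Turing Jump in Scott Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A single first-order formula defines the Turing jump in the ordering
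  of the degrees of every Scott set, whether or not the Scott set is
  closed under the jump.  We also characterize the Scott sets which
  satisfy all true $\forall\exists$-sentences with join, and we show
  that $WWKL_0$ proves all true $\forall\exists$-sentences without
  join.  The last result answers a question of H.~Friedman.
\end{abstract}

\maketitle

\section{Introduction}

Ku\v{c}era and Slaman \cite{KS} proposed to measure the strength of
compactness by asking what is true of the Turing degrees in every Scott
set.  They asked how far these degrees resemble the structure $\D$ of all
Turing degrees.  We show that the ordering of the degrees of any Scott set
recognizes exactly which jumps the Scott set contains.  It follows that
this ordering is elementarily equivalent to $\D$ if and only if the Scott
set is a model of true second-order arithmetic.  The proof uses sparse
separating classes and the theory of the continuous degrees.

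\subsection{Background and Notation}  We first describe the earlier work
and our results, and then collect the facts on which the proofs depend.

\subsubsection{Background}

\begin{definition}
  A nonempty $\F\subseteq 2^\omega$ is a Scott set if it is closed under
  join and Turing reducibility and, for each $A\in\F$, it meets every
  nonempty $\Pi^{0,A}_1$ subclass of $2^\omega$.  We write $\D^\F$ for the
  partial order of the degrees of its elements.
\end{definition}

These are the $\omega$-models of $WKL_0$.  Answering a question of
Friedman and McAllister, Ku\v{c}era and Slaman showed that each nonzero
degree in $\D^\F$ is incomparable with some degree in $\D^\F$.  Conidis
\cite{Conidis:2010} extended this to $\omega$-models of the weaker system
$WWKL_0$.  Westrick \cite{Westrick} proved that these models satisfy
every $\forall\exists$-sentence about $\le$ which holds in $\D$.

Much of the deeper theory of $\D$ rests on the definability of the jump,
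which is due to Shore and Slaman \cite{Shore.Slaman}.  Shore
\cite{Shore:2007} found a definition which works in every ideal that is
closed under the jump and contains $0^{(\omega)}$.  All the earlier local
definitions known to us need iterated jumps inside the ideal.  A Scott set
need not supply any.  Its elements may all be low, or all of
hyperimmune-free degree, and it may contain $0'$ but not $0''$.

Nevertheless, one formula defines the relation $y\ge a'$ in every Scott
set (Theorem~\ref{main}).  The formula involves no coding of arithmetic.
The difficulty is to show that it never holds by accident in a Scott set
with few generic sets.  We do this by finding an order-theoretic condition
which guarantees that the generic sets we need are present.

The same condition settles two further matters.  First, Westrick's theorem
can fail when join is added to the language, and we determine exactly when
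it does (Theorem~\ref{join}).  Second, the reduction used for that result
also applies in subsystems of arithmetic.  Friedman asked whether Turing
incomparability is \emph{provable} in $WKL_0$ (Problem~3.2, part~1, in
\cite{Cenzer.Jockusch}), and \cite{KS} left this open.  We show that
$WWKL_0$ proves it, along with every other true $\forall\exists$-sentence
about $\le$ (Theorem~\ref{provable}).

\subsubsection{Definitions and Notation}

Capital letters denote sets and the corresponding small letters denote
their degrees.  We write $\sigma\preceq\tau$ and $\sigma\prec X$ for
initial segments.  If part of the oracle of a Turing functional is a
string $\rho$, the functional runs for $|\rho|$ steps, so its output is a
string which grows with the oracle.  For subsystems of second-order
arithmetic, see Simpson \cite{Simpson}.

We write $t\gg a$ if $T$ computes a member of every nonempty
$\Pi^{0,A}_1$ class.  In that case $t\ge a$, and $T$ computes such members
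uniformly from indices of the classes.  For each $a\in\D^\F$ there is a
$t\gg a$ in $\D^\F$.

We use two basis theorems of Jockusch and Soare \cite{JS:theories}.  A
nonempty $\Pi^{0,A}_1$ class has a member $X$ with
$(A\oplus X)'\equiv_T A'$.  Given finitely many sets not recursive in $A$,
it also has a member $X$ such that $A\oplus X$ computes none of them.  We
use the theorem of Posner and Robinson \cite{Posner.Robinson} in the
following form:
\begin{equation}\label{PR}
  \text{if } c_0,c_1\not\le a, \text{ then some } z\ge a \text{ has }
  z'=z\vee c_0=z\vee c_1=a'\vee c_0\vee c_1 .
\end{equation}

We identify the Turing degrees with the total enumeration degrees.  Thus
the enumeration degree of $B$ is below the Turing degree $t$ exactly when
$B$ is r.e.\ in $T$.

\begin{definition}
  \begin{enumerate}
  \item For $\alpha\in[0,1]^\omega$, let $B_\alpha$ be the set of all true
    inequalities $q<\alpha_n$ and $\alpha_n<q$ with $q$ rational.  An
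    enumeration degree is \emph{continuous} if it contains some
    $B_\alpha$.
  \item A \emph{name} of $\alpha$ is a rational-valued function $q$ with
    $|q(n,i)-\alpha_n|\le 2^{-i}$ for all $n$ and $i$.
  \item A set $B$ is \emph{codable} if there is a set of strings
    $N\le_e B$ such that the class of sets with no initial segment in $N$
    is nonempty and $B$ is r.e.\ in each of its members.
  \end{enumerate}
\end{definition}

The set $B_\alpha$ is r.e.\ in $X$ if and only if $X$ computes a name of
$\alpha$.  The continuous degrees include the total degrees and are closed
under join.  We need three theorems about them.  The first is due to
Miller \cite{Miller}, and the others to Andrews, Igusa, Miller and Soskova
\cite{AIMS}.
\begin{itemize}
\item[(C1)] For total $a$ and $t$, we have $t\gg a$ if and only if there is
  a non-total continuous degree $b$ with $a\le b\le t$.
\item[(C2)] If $b$ is continuous, $r$ is total and $r\not\le b$, then
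  $b\vee r$ is total.
\item[(C3)] Every codable set has continuous degree.
\end{itemize}
In \cite{AIMS} these facts lead to a definition of $\gg$ in the
enumeration degrees.  We will have to work with total degrees only, and
only with those in a given Scott set.

\begin{definition}
  A Scott set $\F$ \emph{escapes} $T\in\F$ if for every function
  $g\le_T T'$ there is a function $h$, recursive in an element of $\F$,
  with $h(n)\ge g(n)$ for infinitely many $n$.
\end{definition}

\section{The main result}

In this section we define the jump.  Since $\vee$ and $0$ are definable
from $\le$ in any ideal, we use them freely in formulas.

\begin{theorem}\label{main}
  There is a formula $\Jump(a,y)$ in the language of partial orders such
  that, for every Scott set $\F$ and all $a,y\in\D^\F$,
  \[
  \D^\F\models\Jump(a,y)\iff y\ge a' .
  \]
\end{theorem}

The formula is built in four steps.  We suppress the parameters $u,v,p$ of
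$Q$.
\begin{align*}
  \Joins(t):\quad & \forall c_0,c_1\not\le t\ \ \exists z\ge t\
     (z\vee c_0=z\vee c_1\ \&\ c_0\not\le z),\\
  Q(r,s):\quad & \exists j\le u\vee r\ \ \exists k\le v\vee s\
     (j\vee s=k\vee r\ \&\ u\le j\vee p),\\
  \PA(a,t):\quad & \Joins(t)\ \&\ \exists u,v,p\in[a,t]\
     \bigl(\neg Q(0,0)\ \&\ \forall r,s\not\le t\ Q(r,s)\bigr),\\
  \Jump(a,y):\quad & a<y\ \&\ \forall c\in(a,y]\ \ \exists t\le y\
     (\PA(a,t)\ \&\ c\not\le t).
\end{align*}
The intended values of $j$ and $k$ are $b\vee r$ and $b\vee s$, where $b$
is a non-total continuous degree below $u$ and $v$.  The clause
$\Joins(t)$ will provide generic values of $r$ and $s$.

We derive Theorem~\ref{main} from the following claim and lemma.

\begin{claim}\label{claim}
  Let $\F$ be a Scott set and let $a,t,z\in\D^\F$.
  \begin{enumerate}
  \item If $\D^\F\models\PA(a,t)$, then $t\gg a$.
  \item If $z\ge a$ and $z'\in\D^\F$, then there is a $w\ge z$ with
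    $w'=z'$ and $\D^\F\models\PA(a,w)$.
  \end{enumerate}
\end{claim}

The lemma gives a separating class whose members can differ only on a very
sparse set.  Classes of this kind go back to Martin and Pour-El
\cite{Martin.Pour-El} and to Jockusch and Soare \cite{JS:members}.

\begin{lemma}\label{sparse}
  Let $g\le_T A'$.  There are numbers $x_0<x_1<\cdots$ and a partial
  $A$-recursive function $\psi$ with values in $\{0,1\}$ such that:
  \begin{enumerate}
  \item $x_{i+1}>g(x_i)$ for all $i$;
  \item $\psi$ is defined at every number which is not one of the $x_i$;
  \item if $C_0\oplus C_1\in2^\omega$ extends $\psi$, then neither $C_0$
    nor $C_1$ is recursive in $A$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix an $A$-recursive approximation $g_s$ to $g$.  We use movable
  markers, starting with $x_{i,0}=i$.  At stage $s+1$, find the least
  $i\le s$ with $x_{i+1,s}\le g_s(x_{i,s})$.  If there is one, add
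  $2(s+1)$ to the position of every marker with index greater than $i$.
  By induction on $i$, marker $i$ reaches a final position $x_i$, and (1)
  holds.  Also $x_i\equiv i\pmod 2$, and no marker arrives at a number $x$
  after stage $x$.

  Let $\varphi_e$ be the $e$th partial $A$-recursive function with values
  in $\{0,1\}$.  To compute $\psi(x)$, look for the first $s\ge x$ at which
  one of two things happens.  If no marker is on $x$ at stage $s$, let
  $\psi(x)=0$.  If $x=x_{i,s}$ and $\varphi_{\lfloor i/2\rfloor}(x)$
  converges within $s$ steps, let
  $\psi(x)=1-\varphi_{\lfloor i/2\rfloor}(x)$.

  Clause (2) is immediate.  If $\varphi_e$ is total, then it differs from
  $\psi$ at the even number $x_{2e}$ and at the odd number $x_{2e+1}$.
  This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} from Claim~\ref{claim}]
  Suppose that $y\ge a'$ and $a<c\le y$.  By \eqref{PR} there is a
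  $z\ge a$ with $z'=z\vee c=a'\vee c\le y$.  Claim~\ref{claim}(2) gives a
  $t\ge z$ with $t'=z'$ and $\PA(a,t)$.  Then $t\le y$.  Moreover
  $c\not\le t$, since otherwise $t\ge z\vee c=t'$.  Hence $\Jump(a,y)$
  holds.

  Conversely, assume $\Jump(a,y)$.  Let $g(n)$ be the least stage by which
  the enumeration of $A'\restr n$ is complete, and take $\psi$ from
  Lemma~\ref{sparse}.  Putting $c=y$ in the formula and using
  Claim~\ref{claim}(1), we see that $y\gg a$.  So $Y$ computes a set $C$
  extending $\psi$.

  Now put $c=\deg(A\oplus C)$, so that $a<c\le y$.  We obtain a $t\le y$
  with $t\gg a$ and $c\not\le t$.  The set $T$ computes some $C^*$
  extending $\psi$.  As $C\not\le_T T$, the sets $C$ and $C^*$ differ at
  infinitely many places $d_0<d_1<\cdots$.  All of these are among the
  $x_i$, so $d_{n+1}>g(d_n)\ge g(n)$.  Thus $Y$ computes $A$ and a function
  majorizing $g$, and so $y\ge a'$.
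\end{proof}

Two more lemmas prepare for the proof of the claim.  The first explains
the clause $\Joins(t)$.

\begin{lemma}\label{escape}
  Let $\F$ be a Scott set and $T\in\F$.  If $T'\in\F$, then
  $\D^\F\models\Joins(t)$.  If $\D^\F\models\Joins(t)$, then $\F$ escapes
  $T$.
\end{lemma}

\begin{proof}
  The first assertion follows from \eqref{PR}.

  For the second, suppose that $g\le_T T'$ dominates every function
  recursive in an element of $\F$.  Apply Lemma~\ref{sparse} to $T$ and
  $g$, and choose $C=C_0\oplus C_1$ in $\F$ extending $\psi$.  Then
  $c_0,c_1\not\le t$.  Let $Z\in\F$ satisfy $Z\ge_T T$ and
  $Z\oplus C_0\equiv_T Z\oplus C_1$.  We show that $C\le_T Z$, so that
  $\Joins(t)$ fails.

  Relative to $Z$, each half of $C$ computes the other.  So there is a
  procedure which computes $C(x)$ from $Z$ and $C$ without querying $C$ at
  $x$.  Its use is recursive in $Z\oplus C$.  Hence, for all $x$ beyond
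  some fixed $x^*$, it queries $C$ only at numbers $\le g(x)$.

  We now compute $C$ from $Z$ by recursion.  Given $x>x^*$ and
  $C\restr x$, run two computations in parallel.  The first is that of
  $\psi(x)$.  The second runs the procedure above, answering a query $n<x$
  from $C\restr x$ and a query $n>x$ by waiting for $\psi(n)$.  Either one,
  if it halts, gives $C(x)$.  If the first does not halt, then $x$ is some
  $x_i$.  In that case $\psi$ is defined throughout $(x,g(x)]$, and the
  second halts.
\end{proof}

The connection between escaping and genericity is known from the work of
Csima, Hirschfeldt, Knight and Soare \cite{CHKS} and Conidis
\cite{Conidis:2008}.  We include the short argument.

\begin{lemma}\label{generic}
  Suppose that $\F$ escapes $T$.  Given a uniformly $\Sigma^{0,T}_2$
  sequence of dense sets of strings, some $G\in\F$ has an initial segment
  in each of them.  Given a uniformly $\Pi^{0,T}_2$ sequence of nowhere
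  dense classes, some $G\in\F$ belongs to none of them.
\end{lemma}

\begin{proof}
  Using $T'$, compute a proper extension $d(e,\sigma)$ of $\sigma$ in the
  $e$th dense set.  Let $d_s(e,\sigma)$ be a $T$-recursive approximation to
  it by proper extensions of $\sigma$.  Let $g(n)$ be the least stage from
  which this approximation is correct for all $e\le n$ and
  $|\sigma|\le n$.  Then $g\le_T T'$.  Choose an increasing $h$, recursive
  in an element of $\F$, with $h(n)\ge g(n)$ infinitely often.

  We define $G$ bit by bit, recursively in $T$ and $h$.  At step $n$, the
  \emph{target} of $e\le n$ is $d_{h(n)}(e,G\restr m)$, where $m\le n$ is
  least such that this string is compatible with $G\restr n$.  Call $e$
  \emph{finished} if its target is an initial segment of $G\restr n$.  Let
  $G(n)$ be the next bit of the target of the least unfinished $e\le n$, or
  $0$ if all are finished.

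  Assume inductively that every $e'<e$ is finished at all large steps.
  Take such a step $n\ge e$ with $h(n)\ge g(n)$.  From then on, the values
  $d(e,G\restr m)$ with $m\le n$ are approximated correctly.  So the target
  of $e$ lies in the $e$th dense set and never changes again, because $G$
  follows it until $e$ is finished.  This proves the first assertion.

  For the second, write a nowhere dense $\Pi^{0,T}_2$ class as
  $\bigcap_n O_n$, with the $O_n$ uniformly $\Sigma^{0,T}_1$.  The strings
  whose cylinder is disjoint from some $O_n$ form a $\Sigma^{0,T}_2$ set.
  This set is dense by the Baire category theorem, so the first assertion
  applies.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]

  \textit{Part (1).\ \ } Let $u,v,p$ witness $\PA(a,t)$.  By
  Lemma~\ref{escape}, $\F$ escapes $T$.  For each tuple
  $(\Phi,\Psi,\Gamma,\Delta,\Lambda)$ of Turing functionals, consider the
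  class of pairs $(R,S)$ such that
  \[
  J_R=\Phi(U\oplus R)\quad\text{and}\quad K_S=\Psi(V\oplus S)
  \]
  are total and
  \[
  K_S=\Gamma(J_R\oplus S),\qquad J_R=\Delta(K_S\oplus R),\qquad
  U=\Lambda(J_R\oplus P).
  \]
  These classes are uniformly $\Pi^{0,T}_2$.  So are the nowhere dense
  classes which say that a given functional computes $R$, or $S$, from $T$.
  Since $Q(r,s)$ holds in $\D^\F$ for all $r,s\not\le t$, every pair from
  $\F$ lies in one of all these classes.  By Lemma~\ref{generic}, the class
  $\W$ of some tuple of functionals is somewhere dense.  After building
  fixed initial segments of $R$ and $S$ into the functionals, we may assume
  that $\W$ is dense in $2^\omega\times2^\omega$.

  Let
  \[
  B=\{\tau:\exists\rho\ \tau\preceq\Phi(U\oplus\rho)\},\qquad
  B^*=\{\kappa:\exists\sigma\ \kappa\preceq\Psi(V\oplus\sigma)\}.
  \]
  Then $B$ is r.e.\ in $U$ and $B^*$ is r.e.\ in $V$.  By density, $B$ is
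  the set of initial segments of the sets $J_R$ with $(R,S)\in\W$, and
  $B^*$ is the set of initial segments of the corresponding $K_S$.  We will
  show that $B\equiv_e B^*$ and that $B$ is codable.  The argument for
  codability is adapted from the analysis of almost total degrees in
  \cite{AIMS}.

  Define
  \[
  E_1=\{(\rho,\tau):\exists\kappa\in B^*\ \
     \tau\preceq\Delta(\kappa\oplus\rho)\}.
  \]
  We claim that for every $(R,S)\in\W$ and every $\tau$,
  \begin{equation}\label{E1}
    \tau\prec J_R\iff(\rho,\tau)\in E_1\text{ for some }\rho\prec R.
  \end{equation}
  The implication from left to right holds because
  $J_R=\Delta(K_S\oplus R)$.  For the converse, suppose that $\rho\prec R$,
  $\kappa\preceq\Psi(V\oplus\sigma)$ and
  $\tau\preceq\Delta(\kappa\oplus\rho)$.  Lengthen $\rho$ along $R$ until
  $|\Phi(U\oplus\rho)|\ge|\tau|$.  By density, choose $(R_1,S_1)\in\W$ with
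  $\rho\prec R_1$ and $\sigma\prec S_1$.  Then
  $\tau\prec\Delta(K_{S_1}\oplus R_1)=J_{R_1}$.  Hence
  $\tau\preceq\Phi(U\oplus\rho)\prec J_R$, which proves \eqref{E1}.

  By \eqref{E1} and density, $B=\{\tau:\exists\rho\ (\rho,\tau)\in E_1\}$.
  Therefore $B\le_e E_1\le_e B^*$.  The same argument with $\Gamma$ in
  place of $\Delta$ gives $B^*\le_e B$.

  Next let $E_0$ be the set of $(\rho,\tau)$ for which there is a
  $(\rho_1,\tau_1)\in E_1$ with $\rho\preceq\rho_1$ and $\tau_1$
  incompatible with $\tau$.  Then $E_0\le_e B$.  By \eqref{E1} and density,
  $E_0\cap E_1=\emptyset$.

  If $\tau\notin B$, then $(\rho,\tau)\in E_0$ for every $\rho$.  Indeed,
  choose $(R,S)\in\W$ with $\rho\prec R$.  The string $J_R\restr|\tau|$
  belongs to $B$, so it is incompatible with $\tau$.  By \eqref{E1} it is
  paired in $E_1$ with all long enough initial segments of $R$.

  Consequently, every set $X$ which contains $E_1$ and is disjoint from
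  $E_0$ satisfies $B=\{\tau:\exists\rho\ (\rho,\tau)\in X\}$.  The class of
  these $X$ is nonempty, and the strings which it excludes can be
  enumerated from any enumeration of $B$.  So $B$ is codable.

  Let $b$ be the join of $a$ with the enumeration degree of $B$.  By (C3),
  $b$ is continuous.  It lies above $a$ and below both $u$ and $v$.
  Suppose that $b$ were total.  For $\tau\in B$, every value produced by
  $\Lambda(\tau\oplus P)$ is a correct value of $U$, and every value of $U$
  is produced for some $\tau\in B$.  So $u\le b\vee p$, and $j=k=b$ would
  witness $Q(0,0)$.  Hence $b$ is not total, and $t\gg a$ by (C1).

  \smallskip
  \textit{Part (2).\ \ } By the low basis theorem, choose $v\gg z$ with
  $v'=z'$.  By (C1), there is a non-total continuous $b$ with
  $z\le b\le v$.  Let $B_\alpha$ have degree $b$.  Choose $G\le_T V'$ which
  is $1$-generic relative to $V$, and put
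  \[
  w=v\vee g,\qquad u=b\vee g,\qquad p=z\vee g .
  \]
  Then $w'=v'=z'$, so $\Joins(w)$ holds by Lemma~\ref{escape}.  The degree
  $u$ is total by (C2), and $u,v,p\in[a,w]$.

  Let $r,s\in\D^\F$ with $r,s\not\le w$.  By (C2), the degrees $j=b\vee r$
  and $k=b\vee s$ are total.  They belong to $\D^\F$ and witness $Q(r,s)$.

  Finally, suppose that $Q(0,0)$ holds.  Then there is a total $x\le u,v$
  with $u\le x\vee p$.  Joining $x$ with $z$, we may assume that
  $u\le x\vee g$.  We show that $x=b$, which is a contradiction.

  Since $x\le u$, some enumeration operator produces $\graph(X)$ from
  $B_\alpha\oplus\graph(G)$.  Consider the strings $\gamma$ for which it
  produces a number outside $\graph(X)$ from $B_\alpha\oplus\graph(\gamma)$.
  They form a set r.e.\ in $V$ which contains no initial segment of $G$.
  By genericity, some $\gamma_0\prec G$ has no extension in this set.
  Running the operator on all extensions of $\gamma_0$ shows that $x\le b$.

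  Since $b\le x\vee g$, some functional computes a name of $\alpha$ from
  $X\oplus G$.  Consider the strings $\gamma$ for which, with oracle
  $X\oplus\gamma$, it outputs some $q(n,i)$ with
  $|q(n,i)-\alpha_n|>2^{-i}$.  Again they form a set r.e.\ in $V$, and some
  $\gamma_1\prec G$ has no extension in it.  By searching through the
  extensions of $\gamma_1$, the set $X$ computes a name of $\alpha$.  So
  $b\le x$.
\end{proof}

This completes the proof of Theorem~\ref{main}.  To draw its consequences
for first-order theories, we use a theorem of Nerode and Shore
\cite{Nerode.Shore}.  It gives a recursive translation
$\varphi\mapsto\varphi^*$ of the sentences of second-order arithmetic such
that, for every Turing ideal $\F$ closed under the jump,
$(\omega,\F)\models\varphi$ if and only if $\D^\F\models\varphi^*$.

\begin{corollary}\label{theories}
  \begin{enumerate}
  \item Every isomorphism between the degree orderings of two Scott sets
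    preserves the jump, as a partial function.
  \item There is a sentence $\theta$ such that a Scott set $\F$ is closed
    under the jump if and only if $\D^\F\models\theta$.
  \item For a Scott set $\F$, we have $\D^\F\equiv\D$ if and only if
    $(\omega,\F)\equiv(\omega,2^\omega)$ as models of second-order
    arithmetic.
  \item The set of sentences which hold in $\D^\F$ for every Scott set
    $\F$ is $\Pi^1_1$-complete.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Part (1) is immediate.  For (2), let $\theta$ be
  $\forall a\,\exists y\,\Jump(a,y)$.

  If $\D^\F\equiv\D$, then $\F$ is closed under the jump by (2), and the
  translation gives $(\omega,\F)\equiv(\omega,2^\omega)$.  The converse in
  (3) holds because Turing reducibility is arithmetical.

  The set in (4) is $\Pi^1_1$, since by the L\"owenheim--Skolem theorem we
  need consider only countable $\F$.  Let $\varphi_e$ say that the $e$th
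  recursive subtree of $\omega^{<\omega}$ has no path.  The tree is
  well-founded exactly when $\varphi_e$ holds in all ideals closed under
  the jump.  Such ideals are Scott sets, so this happens exactly when
  $\theta\to\varphi_e^*$ holds in every $\D^\F$.
\end{proof}

\subsection{A variation with join}

Jockusch and Slaman \cite{Jockusch.Slaman} decided the
$\forall\exists$-theory of $\D$ as an upper semilattice.  We show that the
single sentence $\forall t\,\Joins(t)$ determines whether a Scott set
satisfies all of this theory.

\begin{theorem}\label{join}
  For a Scott set $\F$, the following are equivalent.
  \begin{enumerate}
  \item Every $\forall\exists$-sentence in the language $\{\le,\vee,0\}$
    which holds in $\D$ holds in $\D^\F$.
  \item $\D^\F\models\forall t\,\Joins(t)$.
  \item $\F$ escapes each of its elements.
  \end{enumerate}
\end{theorem}

By \eqref{PR}, (1) implies (2), and by Lemma~\ref{escape}, (2) implies
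(3).  For the remaining implication, we start with a standard reduction.

Let $\forall\bar x\,\exists\bar y\,\varphi$ hold in $\D$, with $\varphi$
quantifier-free, and let $\bar x$ be given.  These degrees generate a
finite upper semilattice $L$ with $0$.  By Lerman's theorem \cite{Lerman},
$L$ is isomorphic to an initial segment of $\D$.  Choose witnesses
$\bar y$ for that copy of $\bar x$.  Together with the copy of $L$, they
generate a finite upper semilattice $L^*$ in which $L$ is downward closed.
It suffices to extend the given embedding of $L$ to an embedding of $L^*$.

Let the sets $B_w$, for $w\in L$, represent the given embedding, and let
$A$ be their join.  Call $G=G_1\oplus\cdots\oplus G_k$ \emph{independent
  over $A$} if
\begin{itemize}
\item[(I1)] no $G_i$ is recursive in the join of $A$ and the other columns;
\item[(I2)] whenever $X,Y\le_T A$ and $X\le_T Y\oplus G$, we have
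  $X\le_T Y$.
\end{itemize}
Every set $1$-generic relative to $A$ is independent over $A$.  Given an
independent $G$, let the sets $B_w$ for $w\in L^*\setminus L$ be its
columns, and put $D_v=\bigoplus_{w\le v}B_w$ for $v\in L^*$.  The elements
of $L$ below $v$ have a greatest member.  So (I1) and (I2) give
\begin{equation}\label{free}
  B_w\le_T D_v\iff w\le v .
\end{equation}
For $v\in L$ we have $D_v\equiv_T B_v$.  Hence $v\mapsto D_v$ is an
\emph{order} embedding of $L^*$ which extends the given one.

The next lemma will repair the joins.  Its proof uses a countable version
of Kumabe--Slaman forcing (see \cite{Shore.Slaman}), in which the side
conditions are supplied by compactness.

\begin{lemma}\label{coding}
  Let $\F$ be a Scott set which escapes each of its elements.  Let
  $(K_i,S_i)$, for $i<m$, and $(D_l,E_l)$, for $l<m'$, be pairs from $\F$.
  Assume that $E_l\not\le_T D_l$, and that $K_i\le_T D_l$ implies
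  $S_i\le_T D_l$.  Then there is a $Z\in\F$ such that
  $S_i\le_T Z\oplus K_i$ and $E_l\not\le_T Z\oplus D_l$ for all $i$ and
  $l$.
\end{lemma}

\begin{proof}
  We call the $K_i$ \emph{keys}, and we may assume that $m\ge1$ and that
  $K_i$ begins with $0^i1$.  The object $Z$ will label each binary string
  with $0$, $1$ or a blank, and strings of length at most $m$ will be
  blank.  A \emph{finite labelling} is such a labelling of all strings up
  to some length, its \emph{height}, which is at least $m$.  It is
  \emph{correct for $K_i$} if the non-blank labels along $K_i$, read in
  order, form an initial segment of $S_i$.

  Choose $M\in\F$ of PA degree relative to the join of all the given sets.
  Then $M$ computes a sequence $(X_e)$ which includes, for all $l$ and $k$,
  the coordinates of some member of each nonempty $\Pi^{0,D_l}_1$ subclass
  of $(2^\omega)^k$.

  A \emph{condition} is a pair $(\zeta,H)$.  Here $\zeta$ is a finite
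  labelling correct for all keys, and $H$ is a finite set such that each
  $X_e$ with $e\in H$ differs from each key below the height of $\zeta$.
  An extension of $(\zeta,H)$ may enlarge both parts, but may not add a
  non-blank label along any $X_e$ with $e\in H$.  This partial order is
  recursive in $M$.  Every condition has an extension of greater height
  with one more non-blank label along each key.

  Fix a functional $\Phi$ and a pair $(D,E)=(D_l,E_l)$.  We claim that the
  following conditions are dense: those for which there is an $n$ such that
  no extension $(\eta,H')$ has $\Phi(\eta\oplus D)(n)=E(n)$.

  Let $(\zeta,H)$ be given and put $k=|H|+m$.  Call a key \emph{known} if
  it is recursive in $D$.  A \emph{candidate} is a finite labelling which
  extends $\zeta$ and is correct for all known keys.  By hypothesis, the
  set of candidates is recursive in $D$.  Say that a set $X$ \emph{blocks}
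  a candidate $\eta$ if $\eta$ gives a non-blank label to some
  $\tau\prec X$ which is outside the domain of $\zeta$ and lies on no known
  key.  Let $\mathcal C(n,b)$ be the class of $k$-tuples of sets such that
  every candidate $\eta$ with $\Phi(\eta\oplus D)(n)=b$ is blocked by some
  coordinate.  These classes are uniformly $\Pi^{0,D}_1$.

  Suppose first that some $\mathcal C(n,1-E(n))$ is empty.  Consider the
  tuple consisting of the keys and the $X_e$ with $e\in H$.  There is a
  candidate $\eta$ with $\Phi(\eta\oplus D)(n)=1-E(n)$ which no coordinate
  of this tuple blocks.  So $\eta$ adds no non-blank labels along the
  unknown keys or along these $X_e$.  Thus $(\eta,H)$ extends $(\zeta,H)$
  and is as required.

  Now suppose that every $\mathcal C(n,1-E(n))$ is nonempty.  Then some
  $\mathcal C(n,E(n))$ is nonempty too.  Otherwise $D$ could compute $E(n)$
  by waiting for one of the two classes to become empty.  By cone
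  avoidance, $\mathcal C(n,E(n))$ has a member none of whose coordinates is
  an unknown key.  This property holds on a clopen neighborhood of that
  member.  So there is such a member whose coordinates all occur in the
  sequence $(X_e)$.

  Discard the coordinates which are known keys, since they block nothing.
  Extend $\zeta$ by blanks until the remaining coordinates have split from
  all keys, and add their indices to $H$.  The labelling of any extension
  of the resulting condition is a candidate which our tuple does not block.
  So it cannot give the value $E(n)$ at $n$.  This proves the claim.

  The dense sets we have described are uniformly $\Sigma^{0,M}_2$.  Read a
  binary sequence $0^{n_0}10^{n_1}1\cdots$ as a list of instructions.
  Starting from a fixed condition, instruction $n_j$ passes to the
  condition with code $n_j$ if that extends the current one, and otherwise
  does nothing.  Dense sets of conditions then pull back to dense sets of
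  strings.  By Lemma~\ref{generic}, $\F$ contains a descending sequence of
  conditions which meets all our dense sets.  Let $Z$ be the union of its
  labellings.  The non-blank labels along $K_i$ spell out $S_i$, and no
  functional computes $E_l$ from $Z\oplus D_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{join}]
  Assume (3), and let $L$ and $L^*$ be as above.  By Lemma~\ref{generic},
  $\F$ contains a set $1$-generic relative to $A$.  So we may take the sets
  $B_w$ and $D_v$ in $\F$.  Apply Lemma~\ref{coding} to the pairs
  \[
  (K,S)=(D_x\oplus D_y,\ D_{x\vee y})\quad\text{for }x,y\in L^*,
  \]
  and the pairs $(D,E)=(D_v,B_w)$ for $w\not\le v$.  Its hypotheses follow
  from \eqref{free}.

  Send $v$ to $D_v$ if $v\in L$, and to $Z\oplus D_v$ otherwise.  This map
  preserves $\le$ because $L$ is downward closed.  It preserves $\not\le$
  because $B_w\not\le_T Z\oplus D_v$ when $w\not\le v$.  It preserves joins
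  within $L$.  If $x$ or $y$ is outside $L$, then so is $x\vee y$, and the
  images of $x$ and $y$ join to
  $Z\oplus D_x\oplus D_y\equiv_T Z\oplus D_{x\vee y}$.  So the map embeds
  $L^*$ as an upper semilattice, and (1) follows.
\end{proof}

\begin{remark}
  Condition (3) fails if all elements of $\F$ are recursive in one low set,
  or if all have hyperimmune-free degree.  Written with $\le$ alone,
  sentence (2) is $\forall\exists\forall$, so Westrick's theorem does not
  extend to three quantifiers.  The closest earlier obstruction that we
  know is Lewis's theorem \cite{Lewis} that low fixed-point-free degrees
  fail the join property.  By \cite{Conidis:2008,HSS}, condition (3) says
  that $\F$ is a model of the atomic model theorem.
\end{remark}

\subsection{A $WWKL_0$ variation}

We turn to Friedman's question.  The system $WWKL_0$ consists of $RCA_0$
together with K\"onig's lemma for binary trees of positive measure.  It is
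contained in $WKL_0$, and it has only $\Sigma^0_1$ induction.

\begin{theorem}\label{provable}
  $WWKL_0$ proves every $\forall\exists$-sentence in the language of
  partial orders which holds in $\D$.  In particular, it proves that every
  non-recursive set is Turing incomparable with some set.
\end{theorem}

We follow the outline of Westrick's argument for $\omega$-models
\cite{Westrick}.  To stay within $\Sigma^0_1$ induction, we build the
generic set directly, with a recursive bound on injuries.  We use the cost
function of Hirschfeldt and Miller (see \cite[Section~5.3]{Nies}).

\begin{proof}
  For a fixed sentence, the reduction preceding Lemma~\ref{coding} involves
  only finitely many pairs $L\subseteq L^*$, and we fix them in advance.
  The deduction of \eqref{free} from (I1) and (I2) takes place in $RCA_0$.
  So it suffices to prove in $WWKL_0$ that for every $A$ there is a set,
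  with a prescribed standard number of columns, which is independent over
  $A$.

  Let $R$ be a path through a tree of positive measure which avoids one
  level of the universal Martin-L\"of test relative to $A$.  Call a
  uniformly $\Sigma^{0,A}_1$ sequence $O_0\supseteq O_1\supseteq\cdots$
  \emph{small} if for each $j$ there is an $n$ with $\mu(O_n)\le2^{-j}$.
  Measures of open classes are understood through their finite
  approximations.

  \smallskip
  \textit{Case 1.\ \ No small sequence has $R$ in its intersection.}

  We show that $R$ is independent over $A$.  The class of sets for which a
  given functional computes the first $n$ bits of column $i$ from $A$ and
  the other columns has measure at most $2^{-n}$.  This gives (I1).

  For (I2), let $X,Y\le_T A$ and $X=\Phi(Y\oplus R)$.  The classes
  \[
  O_n=\{Z:X\restr n\preceq\Phi(Y\oplus Z)\}
  \]
  all contain $R$.  So there is an $\varepsilon=2^{-j}$ with
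  $\mu(O_n)>\varepsilon$ for all $n$.  We give a form of Sacks's
  majority-vote argument which needs no density theorem.

  Let $E=\bigcup_sE_s$ be the $\Sigma^{0,A}_1$ class of those $Z$ for which
  $\Phi(Y\oplus Z)$ disagrees with $X$ somewhere.  By $\Sigma^0_1$
  induction, there is a greatest $i\le2^j$ such that
  $\mu(E_s)\ge i\varepsilon$ for some $s$.  Fix such an $s$.  Then
  $\mu(E\setminus E_s)\le\varepsilon$, and the clopen set $E_s$ is disjoint
  from $O_n$ for all large $n$.  For these $n$, the string $X\restr n$ is
  the only $\tau$ of length $n$ with
  \[
  \mu\{Z\notin E_s:\tau\preceq\Phi(Y\oplus Z)\}>\varepsilon .
  \]
  This condition is $\Sigma^{0,Y}_1$, so $X\le_T Y$.

  \smallskip
  \textit{Case 2.\ \ $R\in\bigcap_nO_n$ for a small sequence $(O_n)$.}

  We build a set $G\le_T A\oplus R$ which is $1$-generic relative to $A$.
  This suffices, since the usual proof that such a set is independent
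  works in $RCA_0$.  Choose clopen approximations $O_{n,s}$ which increase
  with $s$ and decrease with $n$.  Let $W_e$ be the $e$th $A$-r.e.\ set of
  strings, where the strings in $W_{e,s}$ have length at most $s$.

  Start with $G_0=0^\omega$.  Requirement $e$ is \emph{satisfied} if it has
  acted and no smaller requirement has acted since.  It \emph{requires
    attention} at stage $s\ge e$ if it is not satisfied and there are
  $n\le s$ and $\tau\in W_{e,s}$ such that
  \begin{itemize}
  \item $n$ is at least as large as every stage at which a smaller
    requirement has acted;
  \item $\mu(O_{n,s})\le4^{-e}$;
  \item $G_s\restr n\preceq\tau$.
  \end{itemize}
  The least requirement which requires attention acts.  It lets $G_{s+1}$
  be $\tau$ followed by zeros, and it \emph{charges} the set $O_{n,s}$.  If
  none acts, then $G_{s+1}=G_s$.

  Requirement $e$ acts at most $2^e$ times.  Hence, by $\Sigma^0_1$
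  induction, for each $e$ there is a stage after which no requirement
  $\le e$ acts.  The sets charged by requirements greater than $k$ have
  total measure at most $\sum_{e>k}2^e4^{-e}=2^{-k}$.  Their unions
  therefore form a Martin-L\"of test relative to $A$.  Choose $k$ such that
  $R$ lies in no set charged by a requirement greater than $k$.  Let $s_0$
  be a stage after which no requirement $\le k$ acts.

  Given $n$, use $A\oplus R$ to find an $s>s_0$ with $R\in O_{n,s}$.  A
  later change of $G_s\restr n$ would charge a superset of $O_{n,s}$, which
  is impossible.  So $G=\lim_sG_s$ exists by $\Delta^0_1$ comprehension.

  Finally, fix $e$ and a stage $s_1$ after which no requirement $\le e$
  acts.  If $e$ is satisfied from then on, its last string $\tau$ is
  preserved, so $G$ has an initial segment in $W_e$.  If not, choose
  $n>s_1$ with $\mu(O_n)\le4^{-e}$.  No element of $W_e$ extends
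  $G\restr n$, since otherwise $e$ would require attention at all large
  stages.  Thus $G$ is $1$-generic relative to $A$.
\end{proof}

\section{An open problem}

The Turing degrees have recently been shown to be rigid \cite{OpenAI}.  By
Corollary~\ref{theories}, an isomorphism between the degrees of two Scott
sets preserves all the jumps which they contain.  When a Scott set contains
no jumps, however, this gives no information about individual degrees.  We
have not been able to decide the following question, even for Scott sets
consisting of low sets or of sets of hyperimmune-free degree.

\begin{question}
  Let $\F$ and $\mathcal G$ be Scott sets, and let
  $\pi:\D^\F\to\D^{\mathcal G}$ be an isomorphism.  Must $\F$ equal
  $\mathcal G$, and must $\pi$ be the identity?
\end{question}

\end{document}
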